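\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\nat}{\mathbb{N}}
\def\QED{$\hspace*{\fill}\Box$\medskip}
\title{{\bf Independence Cannot Be Extracted from One Sequence, Even at Dimension One}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting a random sequence yields two independent sequences. Calude and Zimand proved that no fixed pair of Turing reductions does this, with outputs of super-logarithmic complexity, for all inputs of positive constructive Hausdorff dimension. We show that for every $\sigma\in(0,1]$, including $\sigma=1$, one sequence $x$ of dimension $\sigma$ defeats all Turing reductions, with no hypothesis on the outputs: if $y$ and $z$ are computable from $x$ and finitary-independent, then $\min\{C(y\rest n),C(z\rest n)\}=O(\log n)$. We also determine how much dependence is unavoidable. As a fraction of the smaller complexity, it is $\min\{1,2(1-\sigma)\}$ for prefixes of equal length, and $1$ for prefixes of arbitrary lengths. Finally, the result fails if $C(x\rest n)/n$ is required to tend to $1$ at any given computable rate.
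\end{abstract}

\section{Introduction}

One perfect source of randomness is as good as two, because its odd bits say nothing about its even bits. When the source is imperfect the two halves may be correlated, and it is natural to ask whether a cleverer procedure can remove the correlation.

Calude and Zimand~\cite{CZ08} studied this problem for infinite sequences. They call $y$ and $z$ \emph{finitary-independent} if the mutual information of the prefixes $y\rest n$ and $z\rest m$ is $O(\log n+\log m)$. They asked whether from a sequence $x$ one can compute, in a non-trivial way, (a) a sequence finitary-independent with $x$, or (b) two sequences finitary-independent with each other. For outputs whose complexity is super-logarithmic at almost every length, they gave two negative answers. No uniform Turing procedure works for all $x$ of positive constructive Hausdorff dimension; and for each rational $\sigma\in(0,1)$ some $x$ of dimension $\sigma$ defeats all wtt-reductions. They left open the non-uniform problems for Turing reductions, and also the uniform problem (a) for outputs whose complexity is merely not $O(\log n)$.

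Their proofs rest on a theorem of Zimand~\cite{Zim10a}, by which two finitary-independent sequences of positive dimension compute a sequence of dimension $1$, and on its variant for lower complexities. Miller~\cite{Mil11} later constructed a $\Delta^0_2$ sequence of dimension $1/2$ that computes no sequence of larger dimension. By Zimand's theorem, Miller's sequence computes no finitary-independent pair of sequences of positive dimension. Inserting Miller's construction into the argument of~\cite{CZ08} is also the natural route to super-logarithmic outputs when $\sigma<1$, and we do not claim that case as new. This route obtains its contradiction by raising the dimension, so it says nothing at dimension $1$. It also needs outputs that are complex at almost every length.

Two other results are close to ours. For finite strings, Zimand~\cite{Zim10b} showed that computable functions cannot amplify independence. Liu~\cite{Liu26} recently constructed a sequence of dimension $1$ and minimal Turing degree. Any two non-computable sequences below it compute each other, which is an obstacle to the stronger, oracle-based independence of~\cite{CZ08}. It is not an obstacle to finitary-independence, since a sequence may be finitary-independent with a random sequence that it computes~\cite[Section 4.2]{CZ08}.

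We answer both questions for all Turing reductions and all dimensions $\sigma\in(0,1]$, with no assumption on the outputs (Theorem~\ref{t:main}). There is a sequence $x$ of dimension $\sigma$ such that in every finitary-independent pair computable from $x$, at every length $n$, one of the two prefixes has complexity $O(\log n)$. Such pairs are finitary-independent for a trivial reason. The theorem also gives the exact amount of dependence that cannot be avoided. For prefixes of equal length, nothing improves on taking the odd and the even bits when $\sigma>1/2$, and the dependence is essentially total when $\sigma\le 1/2$. For prefixes of different lengths it is essentially total even when $\sigma=1$. Section~\ref{s:examples} shows that these statements are sharp. Unlike Miller's sequence, ours is not claimed to be $\Delta^0_2$.

The proof does not use extractors. It is a forcing argument that creates dependence directly. The weighted sets of forbidden strings, and the operation of closing them, are adapted from Miller's optimal covers~\cite{Mil11}. As in forcing with bushy trees~\cite{GM11,KM17}, the forbidden sets need not be effective. The main new step is Lemma~\ref{l:key}.

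\subsection{Preliminaries}

We follow the notation of~\cite{CZ08}. Logarithms are in base $2$, $\lVert S\rVert$ is the size of a finite set $S$, and $C$ is plain complexity. Positions are numbered from $1$, and $(a,b]$ denotes the set of integers $j$ with $a<j\le b$. The dimension of a sequence is $\dim(x)=\liminf_n C(x\rest n)/n$. A Turing reduction $f$ with oracle $x$ computes the sequence $f(x)$, if this exists. For a finite oracle $w$, we say that $f(w)\rest n$ is defined if $f$ halts on the inputs $1,\ldots,n$ with no query beyond $|w|$. Inside $O(\cdot)$, $\log n$ stands for $\log(n+2)$, and the constants may depend on the sequences under discussion.

Appending a bit to a string changes its complexity by $O(1)$. The mutual information of two strings is $I(Y:Z)=C(Y)+C(Z)-C(YZ)$. By the Symmetry of Information Theorem~\cite{ZL70}, it is within $O(\log(|Y|+|Z|))$ of both $C(Y)-C(Y\mid Z)$ and $C(Z)-C(Z\mid Y)$. Hence
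\begin{equation}\label{e:min}
I(Y:Z)\le\min\{C(Y),C(Z)\}+O(\log(|Y|+|Z|)),
\end{equation}
and, if $Y'$ extends $Y$ and $Z'$ extends $Z$,
\begin{equation}\label{e:mono}
I(Y:Z)\le I(Y':Z')+O(\log(|Y'|+|Z'|)).
\end{equation}
A sequence $y$ is \emph{C-logarithmic} if $C(y\rest n)=O(\log n)$, and \emph{C-superlogarithmic} if $C(y\rest n)/\log n\to\infty$.

\section{Measuring dependence}

We compare the mutual information of two prefixes with the largest value that~(\ref{e:min}) allows.

\begin{definition}
Let $\delta\ge0$. A pair of sequences $(y,z)$ has {\rm dependency rate at most} $\delta$ if, for all $n$ and $m$,
\[
I(y\rest n:z\rest m)\le\delta\cdot\min\{C(y\rest n),C(z\rest m)\}+O(\log n+\log m).
\]
It has {\rm diagonal dependency rate at most} $\delta$ if this holds whenever $n=m$.
\end{definition}

\begin{remark}
{\rm For $\delta=0$ the first property is finitary-independence, and by~(\ref{e:mono}) so is the second. For $\delta=1$ every pair has both properties, by~(\ref{e:min}).}
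\end{remark}

\begin{definition}
A pair $(y,z)$ is {\rm trivial} if $\min\{C(y\rest n),C(z\rest n)\}=O(\log n)$.
\end{definition}

\begin{remark}
{\rm By~(\ref{e:min}), trivial pairs are finitary-independent. A pair with a C-logarithmic member is trivial, and a pair of C-superlogarithmic sequences is not.}
\end{remark}

\section{Examples of pairs computed from one sequence}\label{s:examples}

We begin with what can be done. The first example shows that our notion of triviality cannot be narrowed to ``one member is C-logarithmic.''

\begin{proposition}\label{p:alternate}
There are truth-table reductions $f$ and $g$ such that, whenever $\dim(x)>0$, the sequences $f(x)$ and $g(x)$ are finitary-independent and neither is C-logarithmic.
\end{proposition}
{\em Proof}. Let $n_0=2$ and $n_{i+1}=2^{n_i^2}$. Let $f(x)$ copy $x$ on the intervals $(n_i,n_i^2]$ with $i$ even, let $g(x)$ do so for $i$ odd, and let all other bits be $0$. If $i\ge1$ and $n_i<n\le n_{i+1}$, then one of the two prefixes of length $n$ has only zeros after position $n_{i-1}^2\le\log n$. So the pair is trivial. For $n=n_i^2$, the sequence that copies the $i$-th interval has a prefix of length $n$ with complexity at least $C(x\rest n)-O(\sqrt n)=\Omega(n)$.~\QED

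Next we evaluate the splitting into odd and even bits.

\begin{proposition}\label{p:split}
If $2(1-\dim(x))<\delta<1$, then $(x_{odd},x_{even})$ is a non-trivial pair with diagonal dependency rate at most $\delta$.
\end{proposition}
{\em Proof}. Let $Y=x_{odd}\rest n$, $Z=x_{even}\rest n$ and $M=\min\{C(Y),C(Z)\}$. For large $n$ we have $C(YZ)\ge(2-\delta)n$, while $C(Y),C(Z)\le n+O(1)$. Therefore $M\ge(1-\delta)n-O(\log n)$, and
$I(Y:Z)\le M-(1-\delta)n+O(1)\le\delta M+O(1)$.~\QED

Finally, any computable rate of convergence to dimension $1$ makes independence extractable.

\begin{proposition}\label{p:rate}
Let $h:\nat\to\nat$ be computable with $h(n)=o(n)$. There are truth-table reductions $f$ and $g$ such that, if $C(x\rest n)\ge n-h(n)-O(1)$ for all $n$, then $f(x)$ and $g(x)$ are finitary-independent and C-superlogarithmic.
\end{proposition}
{\em Proof}. Put $\varphi(0)=0$. Put $\varphi(n)=\varphi(n-1)+1$ if $h(2\varphi(n-1)+2)\le\log n$, and $\varphi(n)=\varphi(n-1)$ otherwise. Then $h(2\varphi(n))\le\log n$ whenever $\varphi(n)\ge1$. Moreover $\varphi(n)/\log n\to\infty$. Indeed, if $c$ is fixed, $n$ is large and $\varphi(n)<c\log n$, then $h=o(n)$ makes $\varphi$ increase at every point of $(n/2,n]$, which is absurd.

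At each $n$ where $\varphi$ increases, let the $n$-th bits of $y=f(x)$ and $z=g(x)$ be $x(2\varphi(n)-1)$ and $x(2\varphi(n))$. Let all other bits be $0$. Then $C(y\rest n)$ and $C(z\rest n)$ are at most $\varphi(n)+O(\log n)$, and
\[
C(y\rest n\ z\rest n)\ge C(x\rest2\varphi(n))-O(1)\ge2\varphi(n)-O(\log n).
\]
So the mutual information is $O(\log n)$, and both complexities are at least $\varphi(n)-O(\log n)$.~\QED

\section{Limits on effective constructions from one source}

We can now state the main result.

\begin{theorem}\label{t:main}
For every real $\sigma\in(0,1]$ there is a sequence $x$ with $\dim(x)=\sigma$ such that, for all $y$ and $z$ computable from $x$, the following hold.
\begin{itemize}
\item[\rm(a)] If $(y,z)$ has dependency rate at most $\delta$, where $\delta<1$, then $(y,z)$ is trivial.
\item[\rm(b)] If $(y,z)$ has diagonal dependency rate at most $\delta$, where $\delta<1$ and $\delta\le2(1-\sigma)$, then $(y,z)$ is trivial.
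\end{itemize}
Moreover, $x$ can be chosen outside any given set of classical Hausdorff dimension less than $\sigma$.
\end{theorem}

The case $\delta=0$ answers the two questions from the Introduction.

\begin{corollary}
For the sequence $x$ of Theorem~\ref{t:main}, every finitary-independent pair computable from $x$ is trivial. A sequence computable from $x$ is finitary-independent with $x$ if and only if it is C-logarithmic.
\end{corollary}
{\em Proof}. For the second statement, note that $C(x\rest n)=\Omega(n)$. Hence $(x,y)$ is trivial exactly when $y$ is C-logarithmic.~\QED

Part (a) is optimal by~(\ref{e:min}). Part (b) is optimal for every $\sigma$, including the boundary value of $\delta$.

\begin{corollary}
Let $\sigma\in(0,1]$ and $\delta\ge0$. Every sequence of dimension $\sigma$ computes a non-trivial pair with diagonal dependency rate at most $\delta$ if and only if $\delta\ge1$ or $\delta>2(1-\sigma)$.
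\end{corollary}
{\em Proof}. If $\delta\ge1$, use the pair $(x,x)$. If $2(1-\sigma)<\delta<1$, use Proposition~\ref{p:split}. Theorem~\ref{t:main}(b) covers the remaining values.~\QED

\begin{remark}
{\rm For $\sigma\ge1/2$, part (b) and Proposition~\ref{p:split} show that $x$ computes no sequence of dimension larger than $\sigma$, as in Miller's theorem. For $\sigma=1$, Proposition~\ref{p:rate} shows that $n-C(x\rest n)$, although $o(n)$, is not bounded by any computable $o(n)$ function.}
\end{remark}

The rest of the paper proves Theorem~\ref{t:main}. The real $\sigma$ is fixed from now on.

\subsection{Conditions}

A \emph{word} is a binary string in which some positions are marked. A mark does not constrain the bit; it records a place where the construction may lose information. The prefix relation $\sqsubseteq$ on words respects the marks, whereas complexities and oracle computations ignore them. Let $\lambda(w)$ be the number of unmarked positions of $w$.

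Let $p$ be a non-empty word, $r\in(0,1)$ a rational, and $R\ge2/r$ an integer. The tree $T(p,r,R)$ consists of the words $w\sqsupseteq p$ whose marked positions beyond $|p|$ form non-empty intervals $(a_1,b_1],\ldots,(a_j,b_j]$, $j\ge0$, called \emph{gaps}, such that
\[
a_i\ge rb_i\quad\mbox{and}\quad a_i\ge Rb_{i-1},\qquad\mbox{where } b_0=|p|.
\]
This set is decidable and closed under taking prefixes that extend $p$. We use three simple properties.
\begin{itemize}
\item[T1.] If $p'\in T(p,r,R)$, $r'\ge r$ and $R'\ge R$, then $T(p',r',R')\subseteq T(p,r,R)$.
\item[T2.] A word of length $m$ in the tree has at most $\log m$ gaps. Hence at most $2^{O(\log^2m)}$ patterns of marks occur at length $m$.
\item[T3.] A word $w$ of length $m$ in the tree has $\lambda(w)\ge(r-1/R)m-|p|\ge rm/2-|p|$.
\end{itemize}
For T3, if there is a gap, the last one has at most $(1-r)m$ positions and all earlier marks lie in $(0,m/R]$.

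For a set of words $D$, put
\[
W_\theta(D)=\sum_{u\in D}2^{-\theta\lambda(u)},\qquad D[v]=\{u\in D\mid u\sqsupseteq v\}.
\]

\begin{definition}
Consider a tuple $\pi=(p,r,R,\theta,B)$, where $p,r,R$ are as above, $r<\sigma$, $\theta\in(0,1)$ is rational, and $B$ is an arbitrary set of words. A word is {\rm alive} if it belongs to $T(p,r,R)$ and has no prefix in $B$. The tuple is a {\rm condition} if its {\rm stem} $p$ is alive and
\begin{equation}\label{e:cond}
W_\theta(B[v])<2^{-\theta\lambda(v)}\qquad\mbox{for every alive }v.
\end{equation}
A condition $\pi'$ {\rm extends} $\pi$ if every word alive for $\pi'$ is alive for $\pi$. A {\rm path} of $\pi$ is a sequence that can be marked so that all its prefixes of length at least $|p|$ are alive.
\end{definition}

A path of an extension of $\pi$ is also a path of $\pi$.

\begin{lemma}\label{l:ext}
Let $\pi=(p,r,R,\theta,B)$ be a condition.
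\begin{itemize}
\item[\rm(a)] If $p'$ is alive, $r\le r'<\sigma$, $R'\ge R$ and $\theta\le\theta'<1$, with $r',\theta'$ rational and $R'$ an integer, then $(p',r',R',\theta',B)$ is a condition extending $\pi$.
\item[\rm(b)] If $\sum_nW_\theta(D_n)<\infty$, then there are $n_0$ and an extension of $\pi$ none of whose alive words has a prefix in $\bigcup_{n\ge n_0}D_n$.
\end{itemize}
\end{lemma}
{\em Proof}. (a) Use T1, and note that $2^{\theta\lambda(v)}W_\theta(B[v])$ does not increase with $\theta$.

(b) Choose $n_0$ so that $D=\bigcup_{n\ge n_0}D_n$ satisfies $W_\theta(D)<2^{-\theta\lambda(p)}-W_\theta(B[p])$, and let $E=B\cup D$. No prefix of $p$ is in $E$, because $p$ is alive and each of its prefixes has weight at least $2^{-\theta\lambda(p)}$. Let $B'$ consist of the $\sqsubseteq$-minimal words $u\in T(p,r,R)$ with $W_\theta(E[u])\ge2^{-\theta\lambda(u)}$. Then $p$ has no prefix in $B'$, while every word of $E$ in the tree has one. So if a word $v$ of the tree has no prefix in $B'$, it has none in $E$. For such $v$, since $B'$ is prefix-free,
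\[
W_\theta(B'[v])\le\sum_{u\in B'[v]}W_\theta(E[u])\le W_\theta(E[v])<2^{-\theta\lambda(v)}.
\]
Thus $(p,r,R,\theta,B')$ is the required extension.~\QED

The next lemma controls the dimension.

\begin{lemma}\label{l:dim}
Let $\pi=(p,r,R,\theta,B)$ be a condition.
\begin{itemize}
\item[\rm(a)] If $s<\sigma$ and $S$ is a set of strings with $\sum_{X\in S}2^{-s|X|}<\infty$, then $\pi$ has an extension whose paths have only finitely many prefixes in $S$.
\item[\rm(b)] For every large $m$, $\pi$ has an extension whose stem has length $m$ and complexity at most $\sigma m$.
\end{itemize}
\end{lemma}
{\em Proof}. (a) By Lemma~\ref{l:ext}(a) we may assume that $\theta(r-1/R)>s$. Let $D_m$ be the set of words of length $m$ in the tree whose underlying string is in $S$. By T2 and T3, $W_\theta(D_m)=O(\lVert S\cap\{0,1\}^m\rVert\,2^{-sm})$. Apply Lemma~\ref{l:ext}(b).

(b) Let $a=\lceil rm\rceil$. Extend $p$ by uniformly random unmarked bits up to length $a$, and then by marked zeros up to length $m$. For large $m$ the result is in the tree and has complexity at most $a+O(\log m)\le\sigma m$. It extends a given $u\sqsupseteq p$ with probability at most $2^{-\theta(\lambda(u)-\lambda(p))}$. By~(\ref{e:cond}), it is alive with positive probability.~\QED

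We also need the form of Frostman's lemma (see~\cite{Mat95}) that applies to trees. A \emph{cover} of a set of words $V$ is a set containing a prefix of each word in $V$. A \emph{mass distribution} on $V$ is a function $\mu$ on $V$ with finite support and non-negative rational values. We write $\mu[v]$ for the total mass of the words extending $v$.

\begin{lemma}\label{l:frostman}
Let $V$ be a set of words and $\theta,\kappa>0$. Either $V$ has a cover $D$ with $W_\theta(D)\le\kappa$, or there is a mass distribution $\mu$ on $V$ of total mass greater than $\kappa$ such that $\mu[v]\le2^{-\theta\lambda(v)}$ for all $v$.
\end{lemma}
{\em Proof}. For a finite $F\subseteq V$, view the prefixes of the words in $F$ as a network in which the vertex $v$ has capacity $2^{-\theta\lambda(v)}$. Flow enters at the empty word, moves to one-letter extensions, and may leave at any word of $F$. The vertex cuts are covers of $F$. If some such $F$ has no cover of weight at most $\kappa$, the max-flow min-cut theorem gives a flow of value greater than $\kappa$. Rounding its exit values slightly down to rationals gives $\mu$.

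Otherwise, let $D_j$ be a cover of weight at most $\kappa$ for the first $j$ words of $V$. A subsequence of $(D_j)$ converges pointwise to a set $D$, and $W_\theta(D)\le\kappa$. Since a word has finitely many prefixes, $D$ covers $V$.~\QED

\subsection{Producing dependence}

The idea of the main lemma is as follows. If the oracles on which two reductions both give complex outputs have small covers, we forbid them. Otherwise these oracles carry a mass distribution, which we replace by a computable one and then thin out. After thinning, each output is about as unpredictable as before, but few pairs of outputs remain, so the outputs are dependent. The information lost in thinning is paid for by one new gap.

\begin{lemma}\label{l:key}
Let $\pi=(p,r,R,\theta,B)$ be a condition, $f$ and $g$ Turing reductions, $q$ and $c$ positive integers, and $\delta$ a real with $0\le\delta<\min\{1,(1+q)(1-r)\}$. Then $\pi$ has an extension $\pi'$ with one of the following properties.
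\begin{itemize}
\item[\rm(A)] For every path $x$ of $\pi'$ such that $f(x)$ and $g(x)$ exist, the pair $(f(x),g(x))$ is trivial.
\item[\rm(B)] For the stem $p'$ of $\pi'$ and some integers $k,n_1,n_2$, the strings $Y=f(p')\rest n_1$ and $Z=g(p')\rest n_2$ are defined, and
\[
C(Y)\le k,\qquad C(Z)\le qk,\qquad I(Y:Z)\ge\delta k+c\log(n_1+n_2+2).
\]
\end{itemize}
\end{lemma}
{\em Proof}. Throughout, ``alive'' refers to $\pi$ unless stated otherwise.

\smallskip
{\bf The constants.} Choose a rational $\delta_1$ with $\delta<\delta_1<\min\{1,(1+q)(1-r)\}$, and put $\rho=1+q-\delta_1$. Then $\rho>q$ and $\rho/(\rho+\delta_1)>r$. So we can choose a positive rational $\alpha<\rho$ close to $\rho$, and rationals $\theta<\theta_1<\theta_2<1$ with $\theta_1$ close to $1$, such that
\[
\beta=\alpha+\delta_1/\theta_1\quad\mbox{satisfies}\quad\alpha\ge r\beta.
\]
Choose integers $\Lambda>R^2\beta/(r\alpha)$ and $R'\ge R^2\beta\Lambda/\alpha$. Let $T=T(p,r,R)$ and $T'=T(p,r,R')\subseteq T$. Put
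\[
A_0=\Big\lceil\frac{10}{r(\theta_2-\theta_1)}\Big\rceil+1,\qquad A=4A_0+7.
\]
Finally, choose an integer $K$ such that $\alpha K$, $\beta K$ and $\delta_1K$ are integers, and
\begin{equation}\label{e:K}
\alpha K\ge A_0,\qquad(\delta_1-\delta)K\ge3A+5+2c.
\end{equation}
All these constants are independent of the length $n$ below, which is always assumed to be large. Write $\ell=\lceil\log n\rceil$, $k_1=K\ell$ and $k_2=\Lambda k_1$.

\smallskip
{\bf Room for a new gap.} For $k\in\{k_1,k_2\}$ let $J(k)=(\alpha k/R,\,R\beta k]$. Both intervals lie beyond $|p|$. If $w\in T$ has $|w|\ge\beta k$ and no mark in $J(k)$, then marking $(\alpha k,\beta k]$ produces another word of $T$. We denote it by $\hat w$.

Every $w\in T'$ is free of marks in $J(k_1)$ or in $J(k_2)$. Indeed, suppose that a gap $(a,b]$ meets $J(k_1)$ and a gap $(a',b']$ meets $J(k_2)$. Then
\[
b'>\alpha k_2/R>R\beta k_1/r>a/r\ge b,
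\]
so the second gap comes after the first. Hence $a'\ge R'b>R'\alpha k_1/R\ge R\beta k_2$, and the second gap misses $J(k_2)$, a contradiction.

\smallskip
{\bf The two cases.} Let $V_n$ be the set of alive words $w\in T'$ with $|w|\ge\beta k_2$ for which $f(w)\rest n$ and $g(w)\rest n$ are defined and both have complexity at least $qk_2$.

Suppose that for almost every $n$ the set $V_n$ has a cover $D_n$ with $W_{\theta_2}(D_n)\le n^{-2}$. Pass to the condition $(p,r,R',\theta_2,B)$ and apply Lemma~\ref{l:ext}(b), obtaining $\pi'$. For large $n$, no word alive for $\pi'$ belongs to $V_n$. So if $x$ is a path of $\pi'$ and $f(x),g(x)$ exist, then one of $f(x)\rest n$, $g(x)\rest n$ has complexity less than $q\Lambda K\ell$. This is (A).

Otherwise Lemma~\ref{l:frostman} gives arbitrarily large $n$ with a mass distribution $\mu$ on $V_n$ of total mass greater than $n^{-2}$ and with $\mu[v]\le2^{-\theta_2\lambda(v)}$ for all $v$. Fix such a large $n$. We obtain (B) in four steps.

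\smallskip
{\bf Step 1: localizing.} To each $w$ in the support of $\mu$ associate a triple $(k,n_1,n_2)$ as follows. Choose $k\in\{k_1,k_2\}$ so that $w$ has no mark in $J(k)$. Let $n_1\le n$ be largest with $C(f(w)\rest n_1)\le k$, and let $n_2\le n$ be largest with $C(g(w)\rest n_2)\le qk$. There are at most $2(n+1)^2$ triples. We fix the heaviest one and restrict $\mu$ to its words, which leaves mass at least $n^{-5}$. Write $Y(w)=f(w)\rest n_1$ and $Z(w)=g(w)\rest n_2$. By maximality and the definition of $V_n$,
\begin{equation}\label{e:high}
C(Y(w))\ge k-O(1)\quad\mbox{and}\quad C(Z(w))\ge qk-O(1)\qquad\mbox{on the support of }\mu.
\end{equation}

Choose $v_0\sqsupseteq p$ maximizing $\mu[v]2^{\theta_1\lambda(v)}$. It is a prefix of an alive word, so it is alive. We have
\[
n^{-5}\le\mu[p]\le\mu[v_0]2^{\theta_1\lambda(v_0)}\le2^{-(\theta_2-\theta_1)\lambda(v_0)}.
\]
By T3 and~(\ref{e:K}), $|v_0|\le A_0\ell\le\alpha k$. Let $\mu_0$ be the restriction of $\mu$ to the extensions of $v_0$, normalized to have mass $1$. By the choice of $v_0$, the distribution $\nu=\mu_0$ satisfies
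\begin{equation}\label{e:adm}
\nu[v]\le2^{-\theta_1(\lambda(v)-\lambda(v_0))}\qquad\mbox{for all }v\sqsupseteq v_0.
\end{equation}

We call $(n,k,n_1,n_2,v_0)$ the \emph{data}. Given $n$, one bit specifies $k$. Thus the data, together with $p,f,g$ and the rational constants, have a self-delimiting description of length $(4A_0+6)\ell+O(1)\le A\ell$. The algorithms in Steps 2 and 3 use only this description. In particular they do not use $B$ or $\mu$.

\smallskip
{\bf Step 2: finding a computable distribution.} A \emph{candidate} is a word $w\in T'$ such that $w\sqsupseteq v_0$, $|w|\ge\beta k$, $w$ has no mark in $J(k)$, the strings $Y(w)$ and $Z(w)$ are defined, $C(Y(w))\le k$, and $C(Z(w))\le qk$. A mass distribution on the candidates is \emph{admissible} if it has total mass $1$ and satisfies~(\ref{e:adm}). The admissible distributions can be enumerated from the data, they are closed under averaging, and $\mu_0$ is one of them.

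Put $h=(A+1)\ell<k$. We choose admissible distributions in $2^{qk}$ rounds. The \emph{load} of a value of $Y(\cdot)$ is the sum of its probabilities under the distributions chosen so far; the load of a value of $Z(\cdot)$ is defined likewise. A $Y$-value is \emph{full} once its load is at least $2^{(q-1)k+h}$, and a $Z$-value is full once its load is at least $2^h$. In each round we search for the first admissible distribution that gives probability $0$ to all full values.

Every search succeeds. Indeed, at most $2^{k-h}$ $Y$-values ever become full, and they can be enumerated from the data. So each has complexity at most $k-h+A\ell+O(1)=k-\ell+O(1)$. In the same way, each full $Z$-value has complexity at most $qk-\ell+O(1)$. By~(\ref{e:high}), $\mu_0$ qualifies in every round.

Let $\nu$ be the average of the chosen distributions. It is admissible and computable from the data. A load grows by at most $1$ in a round and stops growing once the value is full. Hence, under $\nu$, every $Y$-value has probability at most $2^{-k+h+1}$, and every $Z$-value has probability at most $2^{-qk+h+1}$. Call a candidate $w$ \emph{simple} if $C(Y(w))<k-h-\ell$ or $C(Z(w))<qk-h-\ell$. Counting short programs gives
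\begin{equation}\label{e:simple}
\nu(\mbox{simple candidates})\le4\cdot2^{-\ell}\le4/n.
\end{equation}

\smallskip
{\bf Step 3: thinning.} For a pair of strings $P$, let $G_P$ be the set of candidates $w$ with $(Y(w),Z(w))=P$. At most $4\cdot2^{(1+q)k}$ pairs have $\nu(G_P)>0$. Put each of them into a random set $H$, independently, with probability
\[
\xi_P=\min\big\{1,\ \max\{2^{\rho k}\nu(G_P),\ 2^{-\delta_1k}\}\big\}.
\]
Define $\nu_H(w)=\nu(w)/\xi_P$ if $w\in G_P$ for some $P\in H$, and $\nu_H(w)=0$ otherwise. For every outcome,
\begin{equation}\label{e:density}
\nu_H\le2^{\delta_1k}\nu.
\end{equation}
The expected size of $H$ is at most $2^{\rho k}+4\cdot2^{(1+q-\delta_1)k}=5\cdot2^{\rho k}$.

For a set $E$ of candidates, $\nu_H(E)$ has expectation $\nu(E)$ and variance
\[
\sum_P\nu(E\cap G_P)^2\Big(\frac1{\xi_P}-1\Big)
\le\sum_{P:\ \xi_P<1}\nu(E\cap G_P)\frac{\nu(G_P)}{\xi_P}\le2^{-\rho k}\nu(E).
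\]
By the Cauchy--Schwarz inequality, for a partition of the candidates into $L$ classes $E$, the sum $\sum_E|\nu_H(E)-\nu(E)|$ has expectation at most $(L\,2^{-\rho k})^{1/2}$.

We apply this to three partitions: by the word $w\rest\alpha k$, by $Y(w)$, and by $Z(w)$. They have at most $2^{\alpha k+O(\log^2k)}$ (by T2), $2^{k+1}$ and $2^{qk+1}$ classes. Let $\Delta(H)$ be the total of the three sums. Since $\alpha<\rho$ and $1\le q<\rho$, its expectation is $2^{-\Omega(k)}$. By Markov's inequality, some outcome satisfies
\[
\lVert H\rVert\le15\cdot2^{\rho k}\qquad\mbox{and}\qquad\Delta(H)\le1/\ell.
\]
We find the first such $H$ by exhaustive search. It is computable from the data, so
\begin{equation}\label{e:joint}
C(YZ)\le\rho k+A\ell+O(1)\qquad\mbox{for all }(Y,Z)\in H.
\end{equation}
Also, $\nu_H$ has total mass at least $1-1/\ell$, and by~(\ref{e:simple}) it gives the simple candidates mass at most $4/n+1/\ell$.

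\smallskip
{\bf Step 4: choosing the stem.} For every candidate $w$, the word $\hat w$ lies in $T$ and extends the alive word $v_0$. So $\hat w$ is alive unless it has a prefix in $B[v_0]$. For $u\in B[v_0]$ put $\omega(u)=2^{-\theta_1(\lambda(u)-\lambda(v_0))}$. By~(\ref{e:cond}),
\[
\sum_{u\in B[v_0]}2^{-\theta(\lambda(u)-\lambda(v_0))}<1.
\]
In particular each such $u$ has $\lambda(u)\ge\lambda(v_0)+1$. Therefore
\[
\sum_{u\in B[v_0]}\omega(u)\le\gamma,\qquad\mbox{where }\gamma=2^{-(\theta_1-\theta)}<1.
\]
Consider those $u\in B[v_0]$ that are a prefix of $\hat w$ for some candidate $w$. They are of two kinds.

If $|u|\le\beta k$, let $u^\circ=u\rest\min\{|u|,\alpha k\}$. Then $u^\circ\sqsupseteq v_0$, $\lambda(u^\circ)=\lambda(u)$, and $\hat w\sqsupseteq u$ implies $w\sqsupseteq u^\circ$. The candidates extending one of these words $u^\circ$ form a union of classes of the first partition. By~(\ref{e:adm}), their $\nu_H$-mass is at most $1/\ell$ plus the sum of the corresponding numbers $\omega(u)$.

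If $|u|>\beta k$, let $u^\circ$ be $u$ with the marks in $(\alpha k,\beta k]$ erased. Again $u^\circ\sqsupseteq v_0$, and $\hat w\sqsupseteq u$ implies $w\sqsupseteq u^\circ$. Now $\lambda(u^\circ)=\lambda(u)+(\beta-\alpha)k$, so~(\ref{e:density}) and~(\ref{e:adm}) give
\[
\nu_H[u^\circ]\le2^{\delta_1k}\,2^{-\theta_1(\beta-\alpha)k}\,\omega(u)=\omega(u).
\]

Altogether, the candidates $w$ for which $\hat w$ is not alive have $\nu_H$-mass at most $\gamma+1/\ell$. For large $n$,
\[
(\gamma+1/\ell)+(4/n+1/\ell)<1-1/\ell.
\]
Hence some candidate $w$ with $\nu_H(w)>0$ is not simple and has $\hat w$ alive. Let $\pi'=(\hat w,r,R,\theta,B)$, $Y=Y(w)$ and $Z=Z(w)$. Then $C(Y)\le k$ and $C(Z)\le qk$. By~(\ref{e:joint}) and~(\ref{e:K}),
\begin{align*}
I(Y:Z)&\ge(1+q)k-2(h+\ell)-\rho k-A\ell-O(1)\\
&=\delta_1k-(3A+4)\ell-O(1)\ \ge\ \delta k+2c\ell.
\end{align*}
Since $2\ell\ge\log(2n+2)\ge\log(n_1+n_2+2)$, this proves (B).~\QED

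\subsection{The construction}

{\em Proof} of {\bf Theorem~\ref{t:main}.} Let $\mathcal N$ be the given set of Hausdorff dimension less than $\sigma$. There are $s<\sigma$ and a set of strings $S$ with $\sum_{X\in S}2^{-s|X|}<\infty$ such that every member of $\mathcal N$ has infinitely many prefixes in $S$. Let $\Gamma$ be the countable set $(\mathbb Q\cup\{2(1-\sigma)\})\cap[0,1)$.

Start with any condition that has $B=\emptyset$. Build a sequence of conditions, each extending the previous one, that carries out the following countably many tasks.
\begin{itemize}
\item[(i)] Apply Lemma~\ref{l:dim}(a) to $S$, and to the set $\{X\mid C(X)<s'|X|\}$ for each rational $s'<\sigma$. For the latter set, any exponent in $(s',\sigma)$ gives a finite sum.
\item[(ii)] Apply Lemma~\ref{l:dim}(b) infinitely often, with increasing lengths.
\item[(iii)] For all $f,g,c$ and all $\delta\in\Gamma$, apply Lemma~\ref{l:key} with $q$ so large that $(1+q)(1-r)\ge1$ for the current $r$.
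\item[(iv)] For all $f,g,c$ and all $\delta\in\Gamma$ with $\delta\le2(1-\sigma)$, apply Lemma~\ref{l:key} with $q=1$. This is allowed because every condition has $r<\sigma$.
\end{itemize}
The stems converge to a marked sequence. Its underlying sequence $x$ is a path of every condition in the construction. By (i) and (ii), $x\notin\mathcal N$ and $\dim(x)=\sigma$.

Let $y=f(x)$ and $z=g(x)$ form a non-trivial pair. Then every application of Lemma~\ref{l:key} to $f$ and $g$ yielded (B). In proving (a) or (b) we may increase $\delta$ within the permitted range, so we may assume $\delta\in\Gamma$.

By (iii), for every $c$ there are $n_1$ and $n_2$ with
\[
I(y\rest n_1:z\rest n_2)\ge\delta\,C(y\rest n_1)+c\log(n_1+n_2+2).
\]
Thus the pair does not have dependency rate at most $\delta$, which proves (a).

For (b), take $k,n_1,n_2$ from (iv) and let $n=\max\{n_1,n_2\}$. Both $y\rest n_1$ and $z\rest n_2$ have complexity at most $k$, and one of them has length $n$. Hence $\min\{C(y\rest n),C(z\rest n)\}\le k$. By~(\ref{e:mono}), for a constant $d$ that does not depend on $c$,
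\[
I(y\rest n:z\rest n)\ge\delta\cdot\min\{C(y\rest n),C(z\rest n)\}+(c-d)\log(n+2).
\]
As $c$ is arbitrary, the pair does not have diagonal dependency rate at most $\delta$.~\QED

\end{document}
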